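\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,mathrsfs,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\e}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Maximum gradient embeddings via records and level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mendel and Naor proved that every $n$-point metric space $(X,d_X)$ has a
random non-contractive embedding $f$ into an ultrametric $(U,d_U)$ with
$$
\max_{x\in X}\ \E\left[\max_{y\in X\setminus\{x\}}
\frac{d_U(f(x),f(y))}{d_X(x,y)}\right]=O\left((\log n)^2\right),
$$
and that this is optimal even if arbitrary trees are allowed as targets.
We give short, self-contained proofs of both statements. The upper bound
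comes from counting the records of a random permutation. The lower bound
comes from counting the points in the level sets of a distance function on
the discrete two-dimensional torus, and uses no induction on scales.
\end{abstract}

\section{Introduction}

Many problems about a finite metric space become easy when the space is a
tree, so one would like to replace a given metric by a tree metric that
resembles it. No single tree will do in general, since the $n$-cycle already
forces distortion of order $n$ (Rabinovich and Raz~\cite{RR98}). Random trees
do much better. Following Alon, Karp, Peleg and West~\cite{AKPW95} and
Bartal~\cite{Bartal96}, Fakcharoenphol, Rao and Talwar~\cite{FRT04}
constructed a random tree which shrinks no distance and stretches each fixed
distance by $O(\log n)$ in expectation. Motivated by clustering problems with
non-linear costs, Mendel and Naor~\cite{MN10} asked for more, namely
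simultaneous control of all the distances from a fixed point.

A mapping $f:X\to Y$ between metric spaces is {\em non-contractive} if
$d_Y(f(x),f(y))\ge d_X(x,y)$ for all $x,y\in X$. Its {\em maximum gradient}
at $x$ is
$$
|\nabla f(x)|_\infty=\max_{y\in X\setminus\{x\}}
\frac{d_Y(f(x),f(y))}{d_X(x,y)}.
$$
Trees have weighted edges and carry the shortest-path metric, and an
embedding into a tree need not be onto. An {\em ultrametric} is a metric
satisfying $d(u,v)\le\max\{d(u,w),d(w,v)\}$ for all $u,v,w$; finite
ultrametrics embed isometrically into trees. Logarithms are natural, and
$H_n=1+\frac12+\cdots+\frac1n$. Our purpose is to give a simple proof of the
main theorem of~\cite{MN10}.

\begin{theorem}[Mendel and Naor]\label{thm:main}
There are universal constants $C,c>0$ with the following properties.
Every metric space $(X,d_X)$ with $n\ge 2$ points admits a distribution $\D$
over non-contractive embeddings into ultrametrics $f:X\to U$ such that
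$$
\E_\D\left[|\nabla f(x)|_\infty\right]\le C(\log n)^2
\qquad\text{for every } x\in X.
$$
Conversely, for arbitrarily large $n$ there is an $n$-point metric space $Y_n$
such that every distribution $\D$ over non-contractive embeddings into trees
$f:Y_n\to T$ satisfies
$$
\E_\D\left[|\nabla f(x)|_\infty\right]\ge c(\log n)^2
\qquad\text{for some } x\in Y_n.
$$
\end{theorem}

The upper bound is proved in Section~\ref{sec:upper}. As in~\cite{MN10}, we
integrate a tail estimate of order $(\log n)/t$ over a polynomial range of
$t$. In~\cite{MN10} the tail estimate rests on the padding inequality
of~\cite{FRT04}, which is quoted, and the range is made polynomial by passing
to a quotient metric at every scale. Here the tail estimate is a union bound
over the records of one random permutation, and the quotients are replaced by
conditioning on one event of probability at least $\frac12$. The ultrametric
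that we condition is that of~\cite{FRT04}, built from the partitions of
Calinescu, Karloff and Rabani~\cite{CKR04}. The records are Cohen's
least-element lists~\cite{Cohen97}, which were used to compute this
ultrametric by Khan, Kuhn, Malkhi, Pandurangan and Talwar~\cite{KKMPT12}. The
tail estimate itself is known up to constants. Sharper versions are given by
the Ramsey partitions of~\cite{MN07} and, with a single permutation as here,
by Blelloch, Gu and Sun~\cite{BGS17}.

The main simplification is in the lower bound, which is proved in
Section~\ref{sec:lower}. A tree must stretch some edge of every long geodesic
cycle, and the gradient is large near such an edge. The difficulty is that the
gradient is a maximum, so the contributions of cycles of different lengths
cannot just be added. In~\cite{MN10} this is overcome on the diamond graphs by
constructing a system of cycles adapted to the embedding, strengthening the
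inductive hypothesis, and estimating the overlap between scales. We instead
fix a threshold $t$ and look at the points whose distance from
$\{|\nabla f|_\infty\le t\}$ is exactly $r$. Cycles of length about $rt$ show
that there are many such points. For different $r$ these sets are disjoint by
definition, so there is no overlap to estimate, and the two logarithms appear
as the sum of $1/(rt)$ over $r$ and $t$.

Bounding the size of $\{|\nabla f|_\infty\le t\}$ is a Ramsey-type problem; see
\cite{BBM06} for ultrametric targets and \cite{BFN19} for planar and doubling
spaces. The closest result that we know of is due to Filtser and
Zuzic~\cite[Theorem~4]{FZ26}: for arbitrary tree targets, discarding only an
$\e$ fraction of the points can force distortion
$\Omega(\e^{-1}\log(\e n))$. Inequality~\eqref{eq:lower tail} below is an
estimate of this kind, on a single space for all the relevant thresholds. We
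have compared it only with the statement of their theorem, not with its proof,
and we claim no priority for it. Our counting is in the spirit of the
classical proofs that porous sets are small (see for example~\cite{KR97}), and
the use of grids as hard instances for trees goes back to~\cite{AKPW95}. None
of the results cited in this introduction is used in the proofs.

\section{Proof of the upper bound in Theorem~\ref{thm:main}}\label{sec:upper}

Write $B_X(x,r)$ for the closed ball. Order $X$ uniformly at random, choose
$\theta\in[0,1)$ uniformly and independently of the order, and put
$r_k=e^{k+\theta}$ for $k\in\Z$. Let $c_k(x)$ be the first point of
$B_X(x,r_k)$ in the order. The map $c_k$ is the identity when $r_k$ is small
and is constant when $r_k$ is large, so we may define $\rho(x,x)=0$ and
$$
\rho(x,y)=\max\{6r_k:\ c_k(x)\ne c_k(y)\}\qquad (x\ne y).
$$
If $c_k$ distinguishes $x$ from $y$, then it distinguishes any third point from
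one of them. Hence $\rho$ is an ultrametric. If $\rho(x,y)=6r_k$ then
$c_{k+1}(x)=c_{k+1}(y)$, and so $d_X(x,y)\le 2er_k\le\rho(x,y)$. Thus the
identity map $f:(X,d_X)\to(X,\rho)$ is non-contractive.

\begin{lemma}\label{lem:tail}
For every $x\in X$ and $t>0$ we have
$\Pr\left[|\nabla f(x)|_\infty>t\right]\le 18H_n/t$.
\end{lemma}

\begin{proof}
We may assume that $\e=6/t\le\frac12$, since otherwise the bound exceeds $1$.
Call $z\in X$ a {\em record} if it is the first point of $B_X(x,d_X(x,z))$. The
$j$-th closest point to $x$ (with ties broken in any fixed way) is a record
with probability at most $1/j$, so the expected number of records is at most
$H_n$.

Suppose that $|\nabla f(x)|_\infty>t$. Then there are $y$ and $k$ with
$c_k(x)\ne c_k(y)$ and $d_X(x,y)<\e r_k$. The ball $B_X(x,(1+\e)r_k)$ contains
both $B_X(x,r_k)$ and $B_X(y,r_k)$, and its first point $z$ is a record. If
$d_X(x,z)\le(1-\e)r_k$, then $z$ would lie in both of the smaller balls, giving
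$c_k(x)=z=c_k(y)$. So some record $z$ satisfies
\begin{equation}\label{eq:near}
(1-\e)r_k<d_X(x,z)\le(1+\e)r_k\qquad\text{for some }k\in\Z.
\end{equation}
This is impossible for $z=x$. For any other fixed $z$, it confines $\theta$,
modulo $1$, to an interval of length $\log\frac{1+\e}{1-\e}\le3\e$. The set of
records is independent of $\theta$, so the probability that some record
satisfies~\eqref{eq:near} is at most $3\e H_n=18H_n/t$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $K=36nH_n$. By Lemma~\ref{lem:tail} and a union bound, with probability at
least $\frac12$ we have $|\nabla f(x)|_\infty\le K$ for all $x\in X$. Let $\D$
be the law of $f$ conditioned on this event. For every $x\in X$,
$$
\E_\D\left[|\nabla f(x)|_\infty\right]
\le 2\int_0^K\Pr\left[|\nabla f(x)|_\infty>t\right]dt
\le 2+36H_n\log K=O\left((\log n)^2\right),
$$
as required.
\end{proof}

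\begin{remark}
The clustering applications in~\cite{MN10} require sampling from $\D$
efficiently. As $k$ varies, $c_k(x)$ changes at most $n-1$ times, and only at
indices of the form $\lceil\log d_X(x,z)-\theta\rceil$. So $\rho$ can be computed
with polynomially many operations on real numbers. The conditioning is done
by resampling, with at most two trials in expectation.
\end{remark}

\section{Tight lower bounds for tori, paths, and diamond graphs}
\label{sec:lower}

Let $G$ be a finite connected unweighted graph with shortest-path metric $d_G$,
and fix a non-contractive embedding $f:G\to T$ into a tree. An {\em $s$-square}
is a cycle in $G$ made of four consecutive paths of $s$ edges each, called its
bottom, right, top and left sides, such that opposite sides are at distance at
least $s$ in $G$. The first lemma is a variant of the cycle lemma
of~\cite{RR98}, proved by the standard median argument.

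\begin{lemma}\label{lem:square}
Every $s$-square has an edge $\{u,v\}$ with $d_T(f(u),f(v))\ge s$.
\end{lemma}

\begin{proof}
Let $M$ be the maximum of $d_T(f(u),f(v))$ over the edges of the square. Cut the
square at three corners into three arcs: the bottom, the left side, and the
union of the other two sides. Since $T$ is a tree, the three geodesics joining
the images of these corners have a common vertex $w$. Joining the images of
consecutive vertices of an arc by geodesics gives a walk in $T$, and this walk
must visit $w$. Hence each arc has a vertex whose image is within $M/2$ of $w$.
By non-contraction, these three vertices are pairwise within distance $M$ in
$G$. The third lies on the top or on the right side, so two of them lie on
opposite sides. Therefore $M\ge s$.
\end{proof}

For positive integers $t$ and $r$ define
$$
A_t=\{x\in G:\ |\nabla f(x)|_\infty\le t\}
\qquad\text{and}\qquad
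L_{t,r}=\{u\in G:\ d_G(u,A_t)=r\},
$$
where $L_{t,r}=\emptyset$ if $A_t=\emptyset$. The sets
$A_t,L_{t,1},L_{t,2},\ldots$ are pairwise disjoint.

\begin{lemma}\label{lem:level}
If $s\ge 2rt$, then every $s$-square that meets $A_t$ also meets $L_{t,r}$.
\end{lemma}

\begin{proof}
Let $\{u,v\}$ be the edge given by Lemma~\ref{lem:square}, and let $x$ be a point
of $A_t$ nearest to $u$. Then
$$
2rt\le d_T(f(u),f(v))\le t\,d_G(x,u)+t\,d_G(x,v)\le t\left(2d_G(u,A_t)+1\right).
$$
So the integer-valued function $d_G(\cdot,A_t)$ is at least $r$ at $u$. It
vanishes somewhere on the square and changes by at most $1$ along each edge,
so it takes the value $r$ on the square.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Fix an integer $m\ge2$, and put $N=4m^2$ and $n=N^2$. Let $Y_n=G$ be the torus
$\Z_N^2$, in which $x$ is adjacent to $x\pm(1,0)$ and $x\pm(0,1)$. Let
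$f:G\to T$ be any non-contractive embedding into a tree.

For $1\le r\le t\le m$, let $Q$ be the boundary of $\{0,\ldots,2rt\}^2$, which
has $8rt$ vertices. Since $2rt\le N/2$, each translate $x+Q$ is a $2rt$-square
through $x$. By Lemma~\ref{lem:level} it meets $L_{t,r}$ whenever $x\in A_t$.
Thus $A_t\subseteq\{u-q:\ u\in L_{t,r},\ q\in Q\}$, and
\begin{equation}\label{eq:layer}
|A_t|\le 8rt\,|L_{t,r}|.
\end{equation}
Let $p_t=1-|A_t|/n$ be the fraction of points at which $|\nabla f|_\infty>t$.
By disjointness and~\eqref{eq:layer},
$$
p_t\ge\sum_{r=1}^t\frac{|L_{t,r}|}{n}\ge(1-p_t)\frac{H_t}{8t}.
$$
Since $H_t\le t$, this rearranges to
\begin{equation}\label{eq:lower tail}
p_t\ge\frac{H_t}{8t+H_t}\ge\frac{H_t}{9t}.
\end{equation}
Summing over $t$ gives
\begin{equation}\label{eq:average}
\frac1n\sum_{x\in G}|\nabla f(x)|_\infty\ge\sum_{t=1}^m p_t
\ge\frac19\sum_{1\le r\le t\le m}\frac1{rt}\ge\frac{H_m^2}{18}.
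\end{equation}
This holds for every $f$, so for any distribution $\D$ some $x\in Y_n$ has
$\E_\D\left[|\nabla f(x)|_\infty\right]\ge H_m^2/18$. Finally, $n=16m^4\le m^8$,
so $H_m\ge\log m\ge\frac18\log n$.
\end{proof}

Theorem~\ref{thm:main} is now proved. The same count also recovers the two
specific $\Omega((\log n)^2)$ lower bounds of~\cite{MN10}, each of which is
proved there by its own induction. Only~\eqref{eq:layer} has to be adapted.

\begin{remark}[Paths into ultrametrics]
Let $G$ be the path on $n>2m^2$ vertices and let $f:G\to U$ be a non-contractive
embedding into an ultrametric. By the ultrametric inequality, every subpath
with $s$ edges has an edge $\{u,v\}$ with $d_U(f(u),f(v))\ge s$. So the proof of
Lemma~\ref{lem:level} applies with subpaths in place of squares. For
$r\le t\le m$, every point of $A_t$ is therefore within distance $2rt$ of
$L_{t,r}$, whence $|A_t|\le 4rt|L_{t,r}|$. As in~\eqref{eq:lower tail}
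and~\eqref{eq:average}, the average of $|\nabla f|_\infty$ is at least
$H_m^2/10$. This is $\Omega((\log n)^2)$ for the largest admissible $m$.
\end{remark}

\begin{remark}[Diamond graphs into trees]
Let $G_0$ be an edge, whose endpoints are its poles. The diamond graph
$G_i$~\cite{NR03} is obtained by replacing each edge of a $4$-cycle with a copy
of $G_{i-1}$, attached at its poles. The poles of $G_i$ are two opposite
vertices of the $4$-cycle. They are at distance $2^i$, and they divide $G_i$
into two halves. By concatenating paths in the copies of $G_{i-1}$, one splits
the edges of each half into $2^{i-1}$ pole-to-pole geodesics. Pair the geodesics
of one half with those of the other, in every copy of $G_i$ in $G_k$. This
partitions the edges of $G_k$ into cycles of length $2^{i+1}$, as
in~\cite{MN10}, except that here the pairing is arbitrary. Each cycle is
isometric in $G_k$, because it consists of two geodesics and every path from
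one to the other passes through a pole of the copy. In particular it is a
$2^{i-1}$-square.

Now let $k\ge3$, $m=\lfloor2^{(k-3)/2}\rfloor$ and $r\le t\le m$. Choose
$s=2^{i-1}$ with $2rt\le s<4rt$, so that $i\le k$, and let $Q$ be a uniformly
random cycle of the corresponding partition. A uniformly random vertex of $Q$
has law $\mu(v)=\deg(v)/(2\cdot4^k)$, which does not depend on $i$. For any
non-contractive embedding $f$ of $G_k$ into a tree, Lemma~\ref{lem:level} gives
$$
\mu(A_t)\le\Pr[Q\cap A_t\ne\emptyset]\le\Pr[Q\cap L_{t,r}\ne\emptyset]
\le 4s\,\mu(L_{t,r})\le16rt\,\mu(L_{t,r}).
$$
As in~\eqref{eq:lower tail} and~\eqref{eq:average}, we obtain
$\int|\nabla f|_\infty\,d\mu\ge H_m^2/34=\Omega(k^2)$. Since $G_k$ has
$\Theta(4^k)$ vertices, the diamond graphs may also serve as the spaces $Y_n$ in
Theorem~\ref{thm:main}.
\end{remark}

\end{document}
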